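\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{conv}{Convention}

\newcommand{\at}[1]{\mathsf{#1}\!:\!}
\newcommand{\bfi}{\mathsf{i}}
\newcommand{\bfj}{\mathsf{j}}
\newcommand{\bfk}{\mathsf{k}}
\newcommand{\bfr}{\mathsf{r}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfx}{\mathsf{x}}
\newcommand{\sfz}{\mathsf{z}}
\newcommand{\rl}[1]{\mathsf{#1}}
\newcommand{\Ver}{\textbf{Ver}}
\newcommand{\Fal}{\textbf{Fal}}
\newcommand{\Saf}{\textbf{Saf}}
\newcommand{\Safm}{\ensuremath{\textbf{Saf}^{-}}}
\newcommand{\model}{\mathcal{M}}
\newcommand{\cut}[1]{{\vert}#1}

\title{Circular proofs for the hybrid $\mu$-calculus:\\ completeness by counting resets}
\author{Claude}
\date{Autonomous unpublished manuscript}

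\begin{document}
\maketitle

\begin{abstract}
We give a short completeness proof for Enqvist's cut-free circular calculus for the hybrid $\mu$-calculus. A finite countermodel to an unprovable formula is obtained directly, by counting how often each name has been reset. We take the unfolding rules in Stirling's form, and show that such a correction is needed: with the side conditions printed in Enqvist's preprint, the calculus is incomplete.
\end{abstract}

\section{Introduction}

In a circular proof, a leaf that is not an axiom may be closed by pointing to an earlier copy of its sequent. For the modal $\mu$-calculus, Jungteerapanich \cite{jung} and Stirling \cite{stir} found a simple test for when this is legitimate. Unfoldings of greatest fixpoints receive names, and a cycle is accepted if some name survives it and is reset on it. Starting from the formulation by Afshari and Leigh \cite{afle}, Enqvist \cite{enq} carried this over to the $\mu$-calculus with nominals and satisfaction operators \cite{sava,tamu}. His main theorem is the completeness of the resulting cut-free system \Saf.

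The argument in \cite{enq} is the only one we know for this logic. It first treats a system of infinite proofs, using Borel determinacy and an analysis of the loops that traces form through named points. Infinite proofs are then annotated by imitating Safra's construction \cite{safra}, and made finite by Rabin's basis theorem. Later general accounts of annotated systems \cite{lewe,dkmv} also start from a trace condition on infinite branches and determinize it, as does the treatment of converse modalities in \cite{klve}.

We argue directly instead. On a branch that cannot be completed to a proof, no name is reset more than a fixed number of times during its life, since otherwise the branch would contain an acceptable cycle. Replacing each name in an annotation by its variable and its number of resets therefore gives a \emph{rank} in a finite linear order. When a formula has two annotations, we keep the one of greater rank. Then resets raise ranks, and so does unfolding a greatest fixpoint, up to the level of its variable. The usual construction of a model from saturated sets of formulas now works, once each formula in such a set carries its rank. Infinite proofs, traces, automata and determinacy play no part. The only result quoted for completeness is the correctness of the evaluation game, and formulas need not be guarded.

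Several ingredients are borrowed. The way names are kept few comes from \cite{safra,jung,stir}. Discarding auxiliary nominals, and passing to a point after which the information on the original nominals is stable, are ideas from \cite{enq}. Ranks serve as the signatures of Streett and Emerson \cite{stem}, or as a progress measure \cite{jurd}. Bounded counters replace infinitary winning conditions in \cite{bjw,kuva}, and a canonical model for a calculus with an $\omega$-rule is built in \cite{jks}. What we believe to be new is to compare names by their reset counts rather than by age, so that the annotations themselves supply the signatures.

One point about the statement must be made at the outset. Stirling's rules shorten the annotation of a fixpoint formula when it is unfolded. The rules printed in \cite{enq} instead require the annotation to be short already, and allow names to be erased for this purpose only from the whole sequent at once. Read literally, they are incomplete, as we prove in Section~\ref{s:printed}. So the theorem cannot be proved for that reading. We prove it, together with soundness, with Stirling's truncation restored and no other change. The completeness proof is in Section~\ref{s:compl} and is independent of Sections~\ref{s:sound} and~\ref{s:printed}.

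\section{Preliminaries}

\subsection{The hybrid $\mu$-calculus}

Formulas are built from propositional variables $p,x$ and nominals $\bfi$ by
$$\varphi ::= p \mid \neg p \mid \bfi \mid \neg\bfi \mid \varphi\vee\varphi \mid \varphi\wedge\varphi \mid \Diamond\varphi \mid \Box\varphi \mid \at{i}\varphi \mid \mu x.\varphi \mid \nu x.\varphi,$$
where bound variables are never negated. Formulas of the first four kinds are \emph{literals}. We let $\eta$ range over $\mu,\nu$, and write $\bfi\not\approx\bfj$ for $\at{i}\neg\bfj$. A model $\model=(W,R,V,A)$ is a Kripke model with a map $A$ from nominals to points. The nominal $\bfi$ holds exactly at $A(\bfi)$, and $\at{i}\varphi$ holds at a point iff $\varphi$ holds at $A(\bfi)$. The other clauses are standard. A formula is \emph{valid} if it holds at all points of all models.

\begin{conv}
We fix a formula $\rho$ and a nominal $\bfr$ not in $\rho$. As in \cite{enq}, no variable of $\rho$ is both free and bound, or bound by both $\mu$ and $\nu$. The bound variables carry a linear order $<$ such that $x<y$ whenever $x$ is free in a subformula $\eta y.\psi$. Any such order will do.
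\end{conv}

The \emph{closure} $c(\rho)$ is the least set that contains $\rho$, the immediate subformulas of its members of the form $\varphi\vee\psi$, $\varphi\wedge\psi$, $\Diamond\varphi$, $\Box\varphi$, $\at{i}\varphi$, and the \emph{unfolding} $\varphi(\eta x.\varphi)$ of each member $\eta x.\varphi(x)$. Its size is at most the length of $\rho$.

The \emph{evaluation game} on $\model$ is played by \Ver{} and \Fal{} on positions $(w,\varphi)\in W\times c(\rho)$. \Ver{} picks a disjunct at a disjunction and a successor point at a diamond. \Fal{} does likewise at conjunctions and boxes. From $(w,\at{i}\varphi)$ play moves to $(A(\bfi),\varphi)$, and at $\eta x.\varphi$ the formula is unfolded; we then say that $x$ is unfolded. At a literal, \Ver{} wins if it is true and \Fal{} wins otherwise. A player with no successor to pick loses. An infinite play is won by \Ver{} iff the $<$-least variable unfolded infinitely often is bound by $\nu$.

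\begin{prop}[see \cite{stem,emju,brst}]\label{p:game}
\Fal{} has a winning strategy from $(w,\varphi)$ iff $\varphi$ is false at $w$. Moreover, one positional strategy wins for him from all such positions.
\end{prop}

The cited results concern the multi-modal $\mu$-calculus. They apply here because a nominal is a variable true at one point, and $\at{i}$ is the diamond of the relation $W\times\{A(\bfi)\}$. The second sentence is used only for soundness.

\subsection{Ranks}

\begin{defi}
A \emph{rank} is a finite word $(x_1,m_1)\cdots(x_k,m_k)$, where $x_1\leq\dots\leq x_k$ are bound variables and the $m_i$ are natural numbers. Put $(x,m)\prec(x',m')$ if $x'<x$, or if $x=x'$ and $m<m'$. Ranks are ordered lexicographically, a proper prefix being smaller. The \emph{truncation} $s\cut{x}$ is the prefix of $s$ consisting of the pairs with variable $\leq x$.
\end{defi}

Clearly $(s\cut{y})\cut{x}=s\cut{x}$ when $x\leq y$.

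\begin{prop}\label{p:mono}
If $s\preceq t$ then $s\cut{x}\preceq t\cut{x}$.
\end{prop}
\begin{proof}
This is clear if $s$ is a prefix of $t$. Otherwise $s=uas'$ and $t=ubt'$ for pairs $a\prec b$. If the variable of $a$ is $>x$, then $s\cut{x}=u\cut{x}$ is a prefix of $t\cut{x}$. If it is $\leq x$, then so is that of $b$, and the truncations begin with $ua$ and $ub$.
\end{proof}

\section{Finite proofs with names}

\subsection{The system \Saf}

Each bound variable $x$ has its own \emph{names} $\sfx_0,\sfx_1,\dots$. A \emph{sequent} $\sfa\vdash\Gamma$ consists of a repetition-free word $\sfa$ of names, the \emph{control}, and a finite set $\Gamma$ of annotated formulas $\at{i}\varphi^{\sfb}$. Each \emph{annotation} $\sfb$ is a subsequence of $\sfa$ along which the variables are non-decreasing. We write $\sfb\cut{x}$ for the prefix of $\sfb$ consisting of names for variables $\leq x$.

The axioms are $\varepsilon\vdash\at{i}p^\varepsilon,\at{i}\neg p^\varepsilon$, with $p$ a variable or a nominal, and $\varepsilon\vdash\at{i}\bfi^\varepsilon$. We read all rules from conclusion to premise. The logical rules keep every formula of the conclusion and add new ones:
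\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Rule & The conclusion contains & The premise adds\\ \hline
$\vee$ & $\at{i}(\varphi\vee\psi)^\sfb$ & $\at{i}\varphi^\sfb,\ \at{i}\psi^\sfb$\\
$\wedge$ & $\at{i}(\varphi\wedge\psi)^\sfb$ & $\at{i}\varphi^\sfb$ (left), $\at{i}\psi^\sfb$ (right)\\
$\rl{Glob}$ & $\at{i}(\at{j}\varphi)^\sfb$ & $\at{j}\varphi^\sfb$\\
$\rl{Com}$ & $(\bfi\not\approx\bfj)^\sfc$ & $(\bfj\not\approx\bfi)^\sfc$\\
$\rl{Eq}$ & $\at{j}\varphi^\sfb,\ (\bfi\not\approx\bfj)^\sfc$ & $\at{i}\varphi^\sfb$\\
$\rl{Mod}$ & $\at{i}\Box\varphi^\sfb,\ \at{i}\Diamond\psi_1^{\sfb_1},\dots,\at{i}\Diamond\psi_m^{\sfb_m}$ & $\at{j}\varphi^\sfb,\ \at{j}\psi_1^{\sfb_1},\dots,\at{j}\psi_m^{\sfb_m}$\\
$\eta x$ & $\at{i}(\eta x.\varphi)^\sfb$ & $\at{i}\varphi(\eta x.\varphi)^{\sfb\cut{x}}$\\
$\rl{Rec}(\sfz)$ & $\at{i}(\nu x.\varphi)^\sfb$ & $\at{i}\varphi(\nu x.\varphi)^{(\sfb\cut{x})\sfz}$
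\end{tabular}
\end{center}
In $\rl{Mod}$, $m\geq0$ and $\bfj$ does not occur in the conclusion. In $\rl{Rec}(\sfz)$, $\sfz$ is a name for $x$ that is not in the control, and it is appended to the control. There are three structural rules.
\begin{description}
\item[$\rl{Weak}$:] Delete some annotated formulas.
\item[$\rl{Exp}$:] Delete some names from the control and from all annotations.
\item[$\rl{Reset}(\sfz)$:] Suppose that $\sfz$ occurs in some annotation, and that for some $\sfb$, every annotation containing $\sfz$ has the form $\sfb\sfz\sfz'\sfc$ with $\sfz'$ a name for the same variable as $\sfz$. (The words $\sfz'\sfc$ may differ.) Replace all these annotations by $\sfb\sfz$.
\end{description}

\begin{defi}
A \emph{derivation} is a finite tree built by these rules, with arbitrary leaves. A leaf is a \emph{good repeat} if it has a proper ancestor with the same sequent, its \emph{companion}, such that some name is in every control on the path between them and is reset on that path. A \emph{proof} of $\rho$ is a derivation of $\varepsilon\vdash\at{r}\rho^\varepsilon$ all of whose leaves are axioms or good repeats.
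\end{defi}

The system printed in \cite{enq}, which we call \Safm, is obtained by allowing $\eta x$ and $\rl{Rec}$ only when $\sfb\cut{x}=\sfb$. The other rules are only worded differently there. In particular, the conditions on $\rl{Exp}$ in \cite{enq} say that a new annotation is a subsequence of the old one and of the new control $\sfa$, and retains every name of the old one that is in $\sfa$. This is uniform deletion. As in \cite{stir}, the side condition of $\rl{Reset}$ is understood to concern occurrences of the name being reset.

\subsection{Soundness}\label{s:sound}

The arguments here follow familiar lines \cite{jung,stir}. We \emph{unravel} a proof by repeatedly replacing each good repeat by a copy of the subtree at its companion. We also rename the nominals introduced by $\rl{Mod}$, so that each is new on its branch. Every annotated formula in a premise has a \emph{parent} in the conclusion: either the same formula, perhaps with a longer annotation, or the formula from which the rule produced it. If there are several candidates, we fix one.

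\begin{prop}\label{p:inv}
On every infinite branch of an unravelled proof, some name eventually stays in the control and is reset infinitely often.
\end{prop}
\begin{proof}
The branch is a walk in the finite proof that jumps from good repeats to their companions. For each leaf $l$ visited infinitely often, let $C_l$ be the path from its companion to $l$, and let $\sfz_l$ witness that $l$ is good. A jump never enters a subtree from outside, so all edges of $C_l$ are used infinitely often. Conversely, a tree edge used infinitely often lies on some $C_l$, as the walk must keep leaving the subtree above it. Thus the walk eventually stays in the paths $C_l$, and they form a connected family under intersection.

Controls change only by deletion and by appending on the right. So along $C_l$, the prefix $\sfc_l$ of the control that ends in $\sfz_l$ can only lose names. Being the same at both ends, it is constant. Choose $l$ with $\sfc_l$ shortest. If $\sfc_l$ is a prefix of $\sfc_{l'}$ and $C_{l'}$ meets $C_{l''}$, then $\sfc_l$ and $\sfc_{l''}$ are prefixes of one control, so $\sfc_l$ is a prefix of $\sfc_{l''}$. By connectedness, $\sfz_l$ is as required.
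\end{proof}

\begin{theo}[Soundness]\label{t:sound}
If $\rho$ has a proof in \Saf, then $\rho$ is valid.
\end{theo}
\begin{proof}
Suppose $\rho$ has a proof but is false at $w$ in $\model$. Let $\sigma$ be the positional strategy of Proposition~\ref{p:game}, and put $A(\bfr)=w$. We follow a branch of the unravelled proof on which all formulas are false. At $\wedge$ we take the conjunct chosen by $\sigma$. At $\rl{Mod}$ we let $A(\bfj)$ be the successor chosen by $\sigma$ at $(A(\bfi),\Box\varphi)$. The other rules preserve falsity, since $\bfi\not\approx\bfj$ is false just when $A(\bfi)=A(\bfj)$. No axiom is reached, so the branch is infinite. Let $\sfz$ be given by Proposition~\ref{p:inv}. It was introduced by $\rl{Rec}$, so it is a name for a variable $x$ bound by $\nu$.

For positions won by \Fal, write $P\rhd Q$ if some finite play following $\sigma$ leads from $P$ to $Q$, unfolds $x$, and unfolds no variable $<x$. An infinite $\rhd$-chain would give a play following $\sigma$ and won by \Ver. So ordinal heights are defined by $h(P)=\sup\{h(Q)+1\mid P\rhd Q\}$. A move following $\sigma$ that unfolds no variable $<x$ does not raise the height, and lowers it if it unfolds $x$. Give a formula $\at{i}\varphi$ on the branch height $0$ if $\varphi$ is a literal. Otherwise $\varphi\in c(\rho)$, and we give it height $h(A(\bfi),\varphi)$.

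Work in a final segment where $\sfz$ stays in the control. Call a formula \emph{marked} if its annotation contains $\sfz$. A marked formula has a marked parent. Because of truncation, it does not arise from that parent by unfolding a variable $<x$. So its height is at most that of the parent. Just after a reset of $\sfz$, all marked annotations end in $\sfz$. Just before the next, all have a further name for $x$ after $\sfz$, and only an unfolding of $x$ can have put it there. Hence the greatest height of a marked formula strictly decreases from each reset of $\sfz$ to the next, which is impossible.
\end{proof}

\subsection{Why truncation is needed}\label{s:printed}

Consider the guarded formulas
$$X=\mu x.\bigl(\Diamond\neg q\vee\Box\,\nu y.(\Diamond x\vee\Box\Box(q\wedge y))\bigr),\qquad Y=\nu y.(\Diamond X\vee\Box\Box(q\wedge y)).$$
The order on the variables of $X$ must have $x<y$.

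\begin{prop}\label{p:counter}
The formula $X$ is valid, but has no proof in \Safm.
\end{prop}
\begin{proof}
Since $\Diamond\neg q$ implies $X$, every point satisfies $\Diamond X\vee\Box\Box q$. So the set of all points is a fixpoint of the operator defining $Y$. Hence $Y$ is valid, and so are $\Box Y$ and $X$.

Suppose $X$ has a proof in \Safm, and unravel it. The rules $\rl{Glob}$, $\rl{Com}$ and $\rl{Eq}$ never apply. Only names for $y$ occur, so $X$ is unfolded only with the empty annotation. A formula $\at{k}\neg q$ can enter a branch only at the application of $\rl{Mod}$ that introduces $\bfk$. Follow the branch that, at each application of $\wedge$ to some $\at{k}(q\wedge Y)$, takes $\at{k}Y$ if $\at{k}\neg q$ has occurred on the branch, and takes $\at{k}q$ otherwise. It reaches no axiom. Take $\sfz$ from Proposition~\ref{p:inv}, work in a final segment where $\sfz$ stays in the control, and define marked formulas as above. A marked $X$ is never unfolded.

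As before, marked formulas have marked parents. In \Safm{} the converse also holds. Indeed, only $\rl{Exp}$ and $\rl{Reset}$ remove names, and $\rl{Exp}$ does not remove $\sfz$. All rules preserve the property that a name is preceded by the same word in every annotation containing it. So a reset that removed $\sfz$ from one annotation would remove it from all, and $\sfz$ could never be reset again.

Take a marked formula at the fourth reset of $\sfz$ in the segment. Its line of ancestors in the segment unfolds $Y$ between any two of these resets, and never unfolds $X$. Between two unfoldings of $Y$ it must therefore pass through $\Box\Box(q\wedge Y)$, $\Box(q\wedge Y)$ and $q\wedge Y$. This happens at least twice. So there are nominals $\bfi,\bfj,\bfk$ such that $\bfi$ is introduced with a marked formula $\at{i}(q\wedge Y)$, $\bfj$ is introduced from $\bfi$, $\bfk$ is introduced from $\bfj$, and the branch takes $\at{k}Y$ at an application of $\wedge$.

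Thus $\at{k}\neg q$ occurs. It descends from $\at{j}\Diamond\neg q$, hence from an unfolded $\at{j}X$, hence from $\at{i}\Diamond X$. Now diamonds can pass only $X$ and $\neg q$ to $\bfi$, and at the same nominal $X$ yields only $\Diamond\neg q\vee\Box Y$, $\Diamond\neg q$ and $\Box Y$. So $\at{i}\Diamond X$ descends from the marked $\at{i}(q\wedge Y)$. Then $\at{j}X$ was marked when it was unfolded, a contradiction.
\end{proof}

The corresponding gap in \cite{enq} is in the canonical decoration. Its Step~3 erases the names for variables $>x$ from the whole sequent whenever $x$ is unfolded. The proof that a good trace yields a good invariant accounts only for unfoldings on that trace.

\section{Completeness for \Saf}\label{s:compl}

Throughout this section we suppose that $\rho$ has no proof, and we build a model in which it fails.

\subsection{Open paths}

A \emph{path} is an initial part of a branch in a derivation of $\varepsilon\vdash\at{r}\rho^\varepsilon$, together with the rules applied along it.

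\begin{defi}
A path is \emph{closable} if a derivation of its last sequent can be placed on top of it so that every leaf of that derivation is an axiom or a good repeat. Companions may lie on the path. A path is \emph{open} if none of its initial segments, itself included, is closable.
\end{defi}

The path consisting of the root alone is open, by assumption.

\begin{prop}\label{p:open}
Let $\pi$ be an open path with last sequent $S$.
\begin{enumerate}
\item Given any derivation of $S$, the path $\pi$ extends through it to an open path ending at one of its leaves.
\item Whatever the annotations, $S$ contains no $\at{i}\bfi$ and no pair $\at{i}p,\at{i}\neg p$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) If the extensions of $\pi$ to all premises of a rule were closable, then $\pi$ would be. So one of them is open, and we repeat. (2) Otherwise $\rl{Weak}$ and $\rl{Exp}$ would lead to an axiom.
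\end{proof}

\begin{defi}
Let $\sfz$ be a name in the last control of a path. Its \emph{count} is the number of applications of $\rl{Reset}(\sfz)$ on the longest final segment of the path in which $\sfz$ is in every control. The \emph{rank} of an annotation in the last sequent is obtained by replacing each name by the pair of its variable and its count.
\end{defi}

\subsection{Building paths}

Let $N$ be the set of nominals in $\at{r}\rho$. Take two further nominals $\bfj_0,\bfj_1$, and put
$$L=N\cup\{\bfj_0,\bfj_1\},\qquad F=\{\at{i}\varphi\mid \bfi\in L,\ \varphi\in c(\rho)\},\qquad n=|F|.$$

\begin{defi}
A sequent is \emph{small} if its formulas are in $F$, each has only one annotation, and the only names used for a variable $x$ are among $\sfx_0,\dots,\sfx_n$. Let $K$ be the number of small sequents, which is finite. A small sequent is \emph{tidy} if:
\begin{description}
\item[T1:] each name is preceded by the same word in all annotations containing it;
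\item[T2:] each name in the control, say for $x$, is the last name for $x$ in some annotation.
\end{description}
\end{defi}

The root sequent is tidy. By T2, the control of a tidy sequent has at most $n$ names for $x$, so one of $\sfx_0,\dots,\sfx_n$ is always fresh.

\begin{defi}
A \emph{step} continues a path that ends in a tidy sequent. A \emph{local} step begins with one of the following:
\begin{itemize}
\item an application of $\vee$, $\wedge$, $\rl{Glob}$ or $\mu x$, or of $\rl{Rec}$ with a fresh name among $\sfx_0,\dots,\sfx_n$;
\item if $\bfi\not\approx\bfk$ is present, copying a formula from $\bfk$ to $\bfi$ by $\rl{Eq}$, or from $\bfi$ to $\bfk$ by $\rl{Com}$ and $\rl{Eq}$.
\end{itemize}
A \emph{modal} step for $\at{i}\Box\varphi$ begins by choosing $\bfj\in\{\bfj_0,\bfj_1\}\setminus\{\bfi\}$ and weakening away all formulas $\at{j}\psi$. This makes $\bfj$ fresh, since it does not occur in $c(\rho)$. Then $\rl{Mod}$ is applied with $\bfj$, to $\at{i}\Box\varphi$ and all diamonds at $\bfi$.

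Every step ends by \emph{tidying} each premise:
\begin{enumerate}
\item[(a)] by $\rl{Weak}$, discard formulas outside $F$, and keep for each other formula one annotation of greatest rank;
\item[(b)] apply $\rl{Reset}$ as long as possible;
\item[(c)] by $\rl{Exp}$, delete the names that occur in no annotation.
\end{enumerate}
\end{defi}

Part (b) terminates because resets shorten annotations.

\begin{prop}\label{p:tidy}
Every step ends in tidy sequents, and its resets have small conclusions. Tidying does not lower the greatest rank with which a formula of $F$ occurs.
\end{prop}
\begin{proof}
Each new annotation is a prefix of an old one, possibly followed by a fresh name. So T1 holds throughout. From the end of (a) onwards the sequents are small. Suppose a name $\sfz$ for $x$ occurs in some annotation, but never as the last name for $x$. Then it is always directly followed by a name for $x$, and by T1 the rule $\rl{Reset}(\sfz)$ applies. Hence T2 holds after (b) and (c).

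Parts (a) and (c) do not change the ranks of the annotations that are kept. An application of $\rl{Reset}(\sfz)$ does not change the rank of an annotation without $\sfz$. For an annotation with $\sfz$, it turns a rank $s\,(x,m)\,s'$ into $s\,(x,m+1)$, which is greater.
\end{proof}

\begin{defi}
A \emph{stage} is an open path built from the root by steps. For a stage $\pi$ and $\bfi\in L$, the \emph{profile} $\pi_\bfi$ is the function on $c(\rho)$ that sends $\varphi$ to the rank of the annotation of $\at{i}\varphi$ in the last sequent of $\pi$. If $\at{i}\varphi$ is absent, the value is $\bot$, which we place below all ranks. Profiles are ordered pointwise.
\end{defi}

\begin{lemma}\label{l:stage}
\begin{enumerate}
\item Only finitely many ranks, and so finitely many profiles, occur at stages.
\item Every step available at a stage $\pi$ leads to a stage $\pi'$, for a suitable choice of premise in the case of $\wedge$.
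\item In passing from $\pi$ to $\pi'$ no profile is lowered at any formula, except possibly that of $\bfj$ in a modal step. If the step adds $\at{i}\psi\in F$ with rank $s$, then $\pi'_\bfi(\psi)\succeq s$.
\end{enumerate}
\end{lemma}
\begin{proof}
If some count at a stage exceeded $K$, two of the counted resets would have the same small conclusion. The later conclusion would be a good repeat, so the initial segment ending there would be closable. Hence counts are at most $K$. Annotations in small sequents have bounded length, and (1) follows. Item (2) is Proposition~\ref{p:open}(1). Item (3) follows from Proposition~\ref{p:tidy}, since logical rules keep all formulas and change no counts.
\end{proof}

\subsection{Completeness}

By Lemma~\ref{l:stage}(1), there is a stage $\pi^0$ at which the tuple of profiles $(\pi^0_\bfk)_{\bfk\in N}$ is maximal. Write $g_\bfk=\pi^0_\bfk$. No step lowers the profile of a nominal in $N$. Therefore $g_\bfr(\rho)\neq\bot$, and
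$$\pi_\bfk=g_\bfk\quad\text{for all }\bfk\in N\text{ and all stages }\pi\text{ reached from }\pi^0.$$

\begin{defi}
A stage reached from $\pi^0$ is \emph{saturated} if no local step from it to another stage changes any profile.
\end{defi}

Local steps can only raise profiles, and there are finitely many profiles. So every stage reached from $\pi^0$ extends by local steps to a saturated one. We define $\model=(W,R,V,A)$ by
\begin{align*}
W&=\{\pi_\bfi\mid \pi\text{ is saturated and }\bfi\in L\},\\
wRv&\iff v(\psi)\succeq w(\Diamond\psi)\text{ for all }\Diamond\psi\in c(\rho),\\
w\in V(p)&\iff \neg p\in c(\rho)\text{ and }w(\neg p)\neq\bot,\\
A(\bfk)&=g_\bfk\quad\text{for }\bfk\in N.
\end{align*}
Other nominals are interpreted arbitrarily. Note that the points are the profiles themselves, so no quotient is needed for the nominals.

\begin{lemma}\label{l:truth}
Let $w\in W$ and $w(\varphi)=s\neq\bot$.
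\begin{enumerate}
\item If $\varphi$ is a literal, it is false at $w$.
\item If $\varphi=\eta x.\psi$ has unfolding $\varphi'$, then $w(\varphi')\succeq s\cut{x}$. If $\eta=\nu$, then even $w(\varphi')\succeq (s\cut{x})(x,0)$.
\item In all other cases, \Fal{} is not stuck at $(w,\varphi)$, and he can ensure that the next position $(v,\psi)$, if there is one, has $v(\psi)\succeq s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=\pi_\bfi$ with $\pi$ saturated. By Lemma~\ref{l:stage} and saturation:
\begin{quote}
$(*)$\quad if a local step from $\pi$ adds $\at{k}\psi\in F$ with rank $t$, then already $\pi_\bfk(\psi)\succeq t$. For $\wedge$, this holds for at least one of the two premises.
\end{quote}

(1) If $\varphi=\neg p$, then $w\in V(p)$. If $\varphi=p$, then $w\notin V(p)$ by Proposition~\ref{p:open}(2). If $\varphi=\neg\bfk$, then $\bfi\not\approx\bfk$ is present, and any formula can be copied between $\bfi$ and $\bfk$ in either direction. So $(*)$ gives $w=\pi_\bfk=A(\bfk)$. Finally let $\varphi=\bfk$. If $w=A(\bfk)$, then $\pi_\bfk(\bfk)\neq\bot$, contrary to Proposition~\ref{p:open}(2).

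(2) Apply $(*)$ to $\mu x$ or to $\rl{Rec}$. A fresh name has count $0$.

(3) For $\vee$ and $\wedge$ this is $(*)$. For $\varphi=\at{k}\psi$ it is $(*)$ for $\rl{Glob}$, since $\pi_\bfk=A(\bfk)$. For $\varphi=\Diamond\psi$ it is the definition of $R$. For $\varphi=\Box\psi$, take a modal step for $\at{i}\Box\psi$ with new nominal $\bfj$, and continue by local steps to a saturated stage $\pi'$. Put $v=\pi'_\bfj$. By Lemma~\ref{l:stage}(3), $v(\psi)\succeq s$, and $v(\theta)\succeq w(\Diamond\theta)$ for all $\Diamond\theta\in c(\rho)$. So $wRv$, and \Fal{} moves to $(v,\psi)$.
\end{proof}

\begin{theo}[Completeness]\label{t:compl}
If $\rho$ is valid, then $\rho$ has a proof in \Saf.
\end{theo}
\begin{proof}
Suppose $\rho$ has no proof, and take $\model$ as above. From $(g_\bfr,\rho)$, let \Fal{} play as in Lemma~\ref{l:truth}. At the successive positions $(w_m,\varphi_m)$, the value $s_m=w_m(\varphi_m)$ is never $\bot$. So he wins all finite plays.

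Consider an infinite play, and let $x$ be the least variable unfolded infinitely often. From some point on, only variables $y\geq x$ are unfolded. Each later move has $s_{m+1}\succeq s_m$, or $s_{m+1}\succeq s_m\cut{y}$ for such a $y$. In both cases Proposition~\ref{p:mono} gives $s_{m+1}\cut{x}\succeq s_m\cut{x}$. If $x$ were bound by $\nu$, each unfolding of $x$ would give
$$s_{m+1}\cut{x}\ \succeq\ (s_m\cut{x})(x,0)\ \succ\ s_m\cut{x}.$$
This cannot happen infinitely often, as only finitely many ranks occur. So $x$ is bound by $\mu$, and \Fal{} wins. By Proposition~\ref{p:game}, $\rho$ is false at $g_\bfr$.
\end{proof}

\section{Concluding remarks}

The countermodel is finite, so Theorem~\ref{t:sound} and the proof of Theorem~\ref{t:compl} also yield Tamura's finite model property \cite{tamu}. Small sequents have polynomially many formulas and names, so $K$ is at most exponential in a polynomial of the length of $\rho$. The same is then true of the numbers of ranks and profiles, and hence of the size of the model.

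If the nominal literals and satisfaction operators are left out, the argument is a completeness proof for a Stirling-style calculus for the modal $\mu$-calculus. Their presence costs only the choice of $\pi^0$ and three short cases in Lemma~\ref{l:truth}. The method does not extend as it stands to converse modalities, since it produces finite models and that logic lacks the finite model property.

\end{document}
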